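\documentclass[oneside,english]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{hypV}{Hypothesis (V)}
\newtheorem*{hypM}{Hypothesis (M)}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\G}{\mathbf{G}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ht}{Ht}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Counting $G$-Extensions for Groups Built from $S_3$, $S_4$ and $S_5$}
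\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Vojta's height inequality for rational points implies the strong form of Malle's conjecture, over every number field, for each realizable transitive group whose elements of minimal index are the transpositions in a product of copies of $S_3$, $S_4$ and $S_5$. This covers $S_m\wr H$ for $m\le 5$ and every realizable $H$, direct products such as $S_5\times S_5$, and infinitely many nonsolvable primitive groups. It also gives Linnik's conjecture, in every degree with a prime factor at most $5$, for the fields whose Galois group has no composition factor $A_m$ with $m\geq 6$. The main unconditional ingredient is a count of quartic and quintic extensions that is uniform in the base field, in which a monodromy argument replaces the usual case-by-case analysis of the cusps.
\end{abstract}
\maketitle

\section{Overview}

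Malle's conjecture predicts how many extensions of a number field have a given Galois group and bounded discriminant. Invariant theory and the geometry of numbers give an upper bound for every group, as in the work of Dummit \cite{Dummit}, but asymptotic formulas are rare, especially for groups that are primitive or nonsolvable.

We prove asymptotic formulas for a large class of groups that contains infinitely many of both kinds. The results depend on one Diophantine hypothesis, the case of Vojta's conjecture with no boundary divisor.

Section \ref{sec:background} reviews earlier work and states the results. Section \ref{sec:pv} counts extensions of degree $3$, $4$ and $5$ over a varying base field, and Section \ref{sec:mult} bounds the number of fields with prescribed ramified primes. These are combined in Section \ref{sec:proof} to prove the main theorem. We then work out an example in Section \ref{sec:example} and end with some remarks on what is left open.

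\section{Notation and Background}\label{sec:background}

For a number field $F$, let $\OO_F$ be its ring of integers and $D_F$ the absolute value of its discriminant. The relative discriminant of $L/F$ is $\mathcal D_{L/F}$, and $\Nm$ is the absolute norm. For a positive integer $q$, let $\Delta^{(q)}(L/F)$ be the largest divisor of $\Nm\mathcal D_{L/F}$ that is prime to $q$. Estimates containing $\epsilon$ hold for every $\epsilon>0$, with constants depending on $\epsilon$.

\subsection{Extensions of Fixed Degree}

Let $N_{K,n}(X)$ be the number of $K$-isomorphism classes of extensions $L/K$ of degree $n$ with $\Nm\mathcal D_{L/K}\le X$. The conjecture attributed to Linnik is that $N_{K,n}(X)\sim cX$ with $c>0$. It is known for $n\le5$, by the work of Davenport--Heilbronn \cite{DH}, Datskovsky--Wright \cite{DW}, Cohen--Diaz y Diaz--Olivier \cite{CDO}, Bhargava \cite{Bh4,Bh5} and Bhargava--Shankar--Wang \cite{BSW}. In general Schmidt \cite{Schmidt} proved $N_{K,n}(X)\ll X^{(n+2)/4}$. For large $n$ the exponent was lowered by Ellenberg--Venkatesh \cite{EV}, by Couveignes \cite{Couv}, and to $O((\log n)^2)$ by Lemke Oliver--Thorne \cite{LOT}.

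\subsection{Extensions with Specified Galois Group}

For a transitive group $G\le S_n$, let $N_{K,n}(X;G)$ count those extensions whose Galois closure has group permutation-isomorphic to $G$. We call them $G$-extensions. The index $\ind(g)$ of a permutation is $n$ minus its number of orbits. Let $\ind(G)$ be the least index of a nontrivial element, and put $a(G)=1/\ind(G)$. The strong form of Malle's conjecture \cite{Malle1,Malle2} is
\begin{equation}\label{eq:malle}
N_{K,n}(X;G)\sim c\,X^{a(G)}(\log X)^{b(K,G)-1},\qquad c>0,
\end{equation}
where $b(K,G)$ is the number of $K$-conjugacy classes of minimal index. The power of the logarithm is wrong for some groups \cite{Kl1}.

General upper bounds are given in \cite{Dummit,LO}. The formula \eqref{eq:malle} is known, among other cases, for abelian groups \cite{Wright}, for many groups $C_2\wr H$ \cite{Kl2}, and for $S_m\times A$ with $m\le5$ and $A$ abelian \cite{Wang,MTTW}.

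The work closest to ours is that of Alberts, Lemke Oliver, Wang and Wood \cite{ALOWW}. They sort $G$-extensions by their $G/T$-subextension, where $T$ is a normal subgroup containing the elements of minimal index. They treat abelian $T$, and also groups $S_3\wr H$ by means of the uniform count of cubic extensions in \cite{LOWW}. In both cases they need good enough bounds for the number of $G/T$-extensions and for torsion in class groups. We sort extensions in the same way. As far as we know, the only primitive groups for which \eqref{eq:malle} is in the literature are the cyclic groups of prime order and $S_3,S_4,S_5$ in their natural actions.

\subsection{Outline of Results}

Our hypothesis is Vojta's Main Conjecture \cite[Conjecture 3.4.3]{Vojta}, over $\Q$ and with empty divisor. Here $h$ denotes a logarithmic height.

\begin{hypV}
Let $W$ be a smooth, projective, geometrically irreducible variety over $\Q$, let $A$ be a big divisor on $W$, and let $\epsilon>0$. Then $h_{K_W}(P)\le\epsilon\,h_A(P)+O(1)$ for all $P\in W(\Q)$ outside a proper closed subset.
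\end{hypV}

Vojta's conjecture is the subject of the very recent preprint \cite{OpenAI}. We have not been able to consult that preprint, so we keep (V) as an explicit hypothesis. Any proof of it makes every result below unconditional.

We use (V) only through the following statement, which we deduce from it in Theorem \ref{thm:VM}.

\begin{hypM}
For each $n$, the number of fields of degree $n$ over $\Q$ that are unramified at all primes not dividing $q$ is $\ll_n q^\epsilon$.
\end{hypM}

This is a form of the discriminant multiplicity conjecture. It would also follow from Malle's predicted upper bounds for all groups \cite{EVff,PTBW}.

\begin{defn}\label{def:type}
Let a finite group $H$ act transitively, but not necessarily faithfully, on sets $\Omega_1,\dots,\Omega_b$. Let $2\le m_i\le5$, and put
\[
T=\prod_{i=1}^b S_{m_i}^{\,\Omega_i},\qquad G=T\rtimes H .
\]
A \emph{basic transposition} is an element of $T$ that is a transposition in one coordinate and trivial in all the others. A faithful transitive permutation representation $G\le S_n$ is of \emph{small symmetric type} if its elements of minimal index are exactly the basic transpositions.
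\end{defn}

The basic transpositions form $b$ conjugacy classes of involutions, so $b(K,G)=b$.

\begin{rem*}
Suppose the elements of minimal index in a transitive group $G$ generate a product $T$ of copies of $S_3,S_4,S_5$ and are its basic transpositions. Then $G$ is of small symmetric type. Indeed, $G$ permutes the factors of $T$, and these have trivial center and no outer automorphisms. So conjugation maps $G$ to $T\rtimes\Pi$, where $\Pi$ is the group of permutations of isomorphic factors, and we may take $H$ to be the preimage of $\Pi$.
\end{rem*}

\begin{thm}\label{thm:main}
Assume \textup{(V)}, or only \textup{(M)}. Let $K$ be a number field, let $G=T\rtimes H\le S_n$ be of small symmetric type, and suppose $H$ is a Galois group over $K$. Then there is a constant $c>0$ such that
\[
N_{K,n}(X;G)\sim c\,X^{a(G)}(\log X)^{b-1}.
\]
\end{thm}

If $H$ is not a Galois group over $K$, there are no $G$-extensions at all. Nothing else is required of $H$.

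\begin{cor}\label{cor:families}
Assume \textup{(V)} or \textup{(M)}. Let $H\le S_k$ be transitive and a Galois group over $K$.
\begin{enumerate}
\item For $2\le m\le5$, we have $N_{K,mk}(X;S_m\wr H)\sim cX$.
\item For $m=4,5$, the primitive product action of $S_m\wr H$ on $m^k$ points satisfies
\[
N_{K,m^k}(X;S_m\wr H)\sim cX^{1/m^{k-1}}.
\]
The same holds for $m=3$ if $H$ contains no transposition.
\item For $3\le m\le5$ and $m\ind(H)>k\geq2$, we have $N_{K,mk}(X;S_m\times H)\sim cX^{1/k}$. In particular this holds whenever $H$ is regular.
\item For $3\le m\le5$, we have $N_{K,m^2}(X;S_m\times S_m)\sim cX^{1/m}\log X$.
\end{enumerate}
In each case $c>0$.
\end{cor}

\begin{cor}\label{cor:linnik}
Assume \textup{(V)} or \textup{(M)}. Consider the extensions of $K$ of degree $n$ with $\Nm\mathcal D_{L/K}\le X$ whose Galois group has no composition factor $A_m$ with $m\ge6$. Their number is asymptotic to $cX$, with $c>0$, if $n$ is divisible by $2$, $3$ or $5$. Otherwise it is $\ll X^{1/2+\epsilon}$.
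\end{cor}

The proof has three steps.
\begin{enumerate}
\item We count $S_m$-extensions of a field $F$ when the discriminant bound is at least a fixed power of $D_F$, losing only a factor $D_F^\epsilon$. This is Theorem \ref{thm:uniform}, and it is unconditional.
\item We use (M) for the remaining range, and to count the fields $F$ that occur.
\item We sum the asymptotic formulas of \cite{BSW} by dominated convergence.
\end{enumerate}
Hypothesis (M) alone gives only the upper bound $X^{a(G)+\epsilon}$. It is step (1) that removes the factor $X^\epsilon$.

\section{Prehomogeneous Representations and Their Cusps}\label{sec:pv}

For $m=3,4,5$ respectively, let $(n_1,n_2)=(1,2),(2,3),(4,5)$, and let $GL_{n_1}\times GL_{n_2}$ act on
\[
V(\Z)=\Z\otimes\mathrm{Sym}^3\Z^2,\qquad \Z^2\otimes\mathrm{Sym}^2\Z^3,\qquad \Z^4\otimes\textstyle\bigwedge^2\Z^5 .
\]
Let $\G$ be the quotient by the kernel of the action, which is a copy of $\mathbb G_m$. Then $\G=(SL_{n_1}\times SL_{n_2})\rtimes\mathbb G_m$, and we write $\chi$ for the projection to $\mathbb G_m$. There is an irreducible polynomial $\Disc$ on $V$ of degree $d=\dim V=\dim\G$, and
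\[
\Disc(gx)=\chi(g)^2\Disc(x),\qquad {\det}_V(g)=\chi(g)^2 .
\]
Let $V^\circ$ be the locus $\Disc\ne0$. We quote the following facts from Wright--Yukie \cite{WY}, Bhargava \cite{HCL} and Bhargava--Shankar--Wang \cite{BSW}.

\begin{itemize}
\item[(P1)] There is a point $x_1\in V^\circ(\Q)$ with stabilizer the constant group $S_m$, and $g\mapsto gx_1$ is an $S_m$-torsor $\G\to V^\circ$. Over any field $F$ of characteristic $0$, the fiber above $x\in V^\circ(F)$ defines an \'etale algebra $L_x$ of degree $m$, whose discriminant is $\Disc(x)$ modulo squares. This is a bijection from $\G(F)$-orbits to isomorphism classes, and the stabilizer of $x$ in $\G(F)$ is $\Aut(L_x)$.
\item[(P2)] The stabilizer $S_m$ preserves no proper nonzero subspace of $\bar\Q^{n_1}$ or $\bar\Q^{n_2}$. (Up to scalars, it acts on each through the nontrivial constituent of a doubly transitive permutation representation.)
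\item[(P3)] Over a $p$-adic field with valuation ring $\OO_v$, each orbit in $V^\circ$ contains an $x\in V(\OO_v)$ such that $\Disc(x)$ generates the discriminant of the maximal order of $L_x$.
\item[(P4)] Let $F$ be a number field and $2\le m\le5$. The number of $S_m$-extensions $L/F$ with $\Nm\mathcal D_{L/F}\le Y$ and with prescribed completions at finitely many primes is asymptotic to a positive multiple of $Y$.
\end{itemize}

The space $V$ has a basis of monomials. There are finitely many subspaces $U$ spanned by monomials. Whenever $\Disc|_U$ is a nonzero square over $\bar\Q$, write it as $c_Uh^2$ with $c_U\in\Q^\times$ and $h\in\Q[U]$. We call an $S_m$-extension of $F$ \emph{exceptional} if its discriminant in $F^\times/F^{\times2}$ is the class of one of the $c_U$.

Call $\tau$ \emph{dominant} if it is a pair of real diagonal matrices, of sizes $n_1$ and $n_2$, each with entries $0<\tau_1\le\tau_2\le\cdots$. It multiplies each monomial $w$ by a positive number $w(\tau)$. Taking both matrices into account, put
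\[
\delta(\tau)=\prod_{i<j}\tau_j/\tau_i,\qquad \varrho(\tau)=\max_i\ \tau_{i+1}/\tau_i .
\]
The next lemma plays the role of the tables of cusp estimates in \cite{Bh4,Bh5}.

\begin{lem}\label{lem:cusp}
Let $\tau$ be dominant, let $y>0$, and put $y_w=y/w(\tau)$. Let $U$ be spanned by the monomials with $y_w\ge1$. Suppose that for some number field $F$ there is an $x\in U(F)\cap V^\circ(F)$ such that $L_x$ is a nonexceptional $S_m$-extension. Then
\[
\prod_{w\notin U}y_w^{-1}\le\delta(\tau)/\varrho(\tau).
\]
\end{lem}

\begin{proof}
Let $U^\circ=U\cap V^\circ$, and let $\Phi\subset\G$ be its preimage under the torsor of (P1). The monodromy group of $\Phi\to U^\circ$ over $F$ is $S_m$, since the fiber above $x$ is connected. The geometric monodromy group is a normal subgroup. It is not contained in $A_m$, since otherwise $\Disc|_U$ would be a square over $\bar\Q$ and $L_x$ would be exceptional. So it equals $S_m$, and the smooth variety $\Phi$ is geometrically connected.

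Write $\mathfrak g=\mathfrak b\oplus\mathfrak n$ for the Lie algebra of $\G$, with $\mathfrak b$ upper triangular and $\mathfrak n$ strictly lower triangular. Since $\tau$ is dominant, $\mathfrak bU\subset U$. Choose a factor and an index $i$ with $\tau_{i+1}/\tau_i=\varrho(\tau)$. Let $\mathfrak p\supset\mathfrak b$ be the stabilizer of the subspace $J=\langle e_1,\dots,e_i\rangle$ in that factor.

We claim that there are $u\in U^\circ(\bar\Q)$ and $\xi\in\mathfrak g_{\bar\Q}\setminus\mathfrak p_{\bar\Q}$ with $\xi u\in U$. The tangent vectors to $\Phi$ at $g$ are the $\xi g$ with $\xi gx_1\in U$. So if the claim were false, the map $g\mapsto g^{-1}J$ from $\Phi$ to a Grassmannian would have zero differential, and would be constant. But $\Phi$ is stable under right multiplication by $S_m$. The constant value would therefore be an $S_m$-invariant subspace, contrary to (P2).

Fix such a $u$. As $\mathfrak gu=V$, the map $\mathfrak n\to V/U$, $\xi\mapsto\xi u$, is surjective. By the claim, some element of its kernel involves an elementary matrix $E$ outside $\mathfrak p$. Hence the elementary matrices in $\mathfrak n$ other than $E$ still map onto a spanning set of $V/U$. Choose a nonzero maximal minor of the resulting matrix, and a nonzero term in its expansion. This assigns to the monomials $w\notin U$ distinct elementary matrices $E_w\ne E$ in $\mathfrak n$, such that $E_w$ carries some monomial $w'\in U$ to a nonzero multiple of $w$.

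The elementary matrix sending $e_j$ to $e_l$, where $j<l$, multiplies the weight of a monomial by the ratio $\tau_l/\tau_j\ge1$. Since $y_{w'}\ge1$, the number $y_w^{-1}$ is at most the ratio of $E_w$. The product of all the ratios is $\delta(\tau)$, and the ratio of $E$ is at least $\varrho(\tau)$. The lemma follows.
\end{proof}

\begin{thm}\label{thm:uniform}
For each $f$ there is a constant $A$ with the following property. Let $F$ be a number field of degree $f$, let $q\ge1$, and put $Q=2qD_F$. If $3\le m\le5$ and $Y\ge Q^A$, then the number of nonexceptional $S_m$-extensions $L/F$ with $Y\le\Delta^{(q)}(L/F)\le2Y$ is $\ll_f Q^\epsilon Y$.
\end{thm}

\begin{proof}
All constants in this proof depend only on $f$ and $\epsilon$. There are $\ll q^\epsilon$ choices for the completions of $L$ at the places $v\mid q\infty$ of $F$, so we may fix them. This fixes the part $\mathfrak q$ of $\mathcal D_{L/F}$ above $q$, and $\Nm\mathfrak q\le Q^{O(1)}$. Put $X=Y\Nm\mathfrak q$.

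\smallskip
\emph{Step 1: an adelic integral.} Let $\A_F$ be the ring of adeles. Normalize Haar measure on $\G(\A_F)$ so that each $\G(\OO_v)$ has volume $1$, with fixed measures on $\G(\mathbb R)$ and $\G(\mathbb C)$.

For $v\mid q$, choose $x_v$ as in (P3) and let $\Sigma_v=\G(\OO_v)x_v$. The determinant of $\xi\mapsto\xi x$ is a polynomial of degree $d$ in $x$ with no zero on $V^\circ$, so it is a nonzero integer multiple of $\Disc(x)$. Hence $\Sigma_v$ has volume at most $|\Disc x_v|_v$. By Hensel's lemma, it is a union of residue classes modulo a bounded power of $v$. At the other finite places put $\Sigma_v=V(\OO_v)$. At the archimedean places, fix one representative $x_v$ for each algebra, and let $\Sigma_v$ be a fixed ball about $0$ containing them in its interior. Put $\Sigma=\prod_v\Sigma_v$, and
\[
\mathcal N(g)=\#\{x\in V^\circ(F): gx\in\Sigma,\ L_x\text{ is a nonexceptional $S_m$-extension}\}.
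\]

Let $L=L_x$ be one of the fields to be counted. By (P1) and (P3), there is a $g_L\in\G(\A_F)$ such that $g_Lx$ equals $x_v$ for $v\mid q\infty$, and is integral with discriminant generating $\mathcal D_{L/F}$ at every finite place. By the product formula, $|\chi(g_L)|^{-2}\asymp X$. This estimate and the relation $g_Lx\in\Sigma$ persist when $g_L$ is multiplied on the left by $\prod_v\G(\OO_v)$ and by a fixed small neighborhood of $1$ at infinity. The stabilizer of $x$ in $\G(F)$ is trivial. Unfolding, we see that the number of fields is
\begin{equation}\label{eq:integral}
\ll\int_{\mathcal S}\mathcal N(g)\,dg,\qquad \mathcal S=\{g\in\G(\A_F)/\G(F):|\chi(g)|^{-2}\asymp X\}.
\end{equation}
Since $SL_r$ has Tamagawa number $1$ \cite{Weil}, the quotient $SL_r(\A_F)/SL_r(F)$ has volume $\asymp D_F^{(r^2-1)/2}$ in our normalization. The idele classes of norm $1$ have volume $\asymp h_FR_F\ll D_F^{1/2+\epsilon}$, where $h_F$ is the class number and $R_F$ the regulator. Thus
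\begin{equation}\label{eq:volume}
\vol(\mathcal S)\ll D_F^{d/2+\epsilon}.
\end{equation}

\smallskip
\emph{Step 2: reduction theory.} Call $\omega\in GL_r(\A_F)$ \emph{bounded} if the archimedean entries of $\omega^{\pm1}$ are at most $Q^{O(1)}$, and its finite part and the inverse of its finite part become integral after multiplication by a positive integer at most $Q^{O(1)}$.

An element $g\in GL_r(\A_F)$ defines a lattice $\Lambda=F^r\cap g_{\mathrm{fin}}^{-1}\widehat{\OO}_F^{\,r}$ with the norm $\max_{v\mid\infty}\|g_v\cdot\|$. Choose successively shortest $F$-independent vectors $u_1,\dots,u_r\in\Lambda$, of lengths $\tau_1\le\dots\le\tau_r$. Let $\gamma$ be the matrix with these columns. The $((i-1)f+1)$-st successive minimum of $\Lambda$ over $\Z$ is at least $\tau_i$. Minkowski's second theorem and Hadamard's inequality therefore give
\[
\prod_i\tau_i^f\ll\mathrm{covol}(\Lambda)\le\mathrm{covol}(\gamma\OO_F^r)\asymp D_F^{r/2}\prod_{v\mid\infty}|\det g_v\gamma|_v\ll D_F^{r/2}\prod_i\tau_i^f .
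\]
So $\gamma\OO_F^r$ has index $\ll D_F^{r/2}$ in $\Lambda$. Also, at each archimedean place, the matrix $g_v\gamma\tau^{-1}$ has entries $O(1)$ and determinant $\gg D_F^{-r/2}$. In other words $g\gamma=\omega\tau$ with $\omega$ bounded, where $\tau$ acts at the archimedean places.

Applying this to both factors, we see that $\mathcal S$ is covered by the images of sets $\mathcal K\tau$, with $\tau$ dominant. Here $\mathcal K\subset\G(\A_F)$ is the image of a set of bounded pairs, and $\vol(\mathcal K)\le Q^{O(1)}$. We may normalize the first entry of the second matrix of $\tau$ to be $1$, and round all entries to powers of $2$. Only those $\tau$ with
\begin{equation}\label{eq:det}
Q^{-O(1)}X\le\prod_w w(\tau)^{-f}\le Q^{O(1)}X
\end{equation}
are needed. There are $\ll(j+1)^{O(1)}\log Q$ of these with $\varrho(\tau)=2^j$.

Now consider the upper unitriangular pairs $\gamma$ over $\OO_F$ in which all conjugates of $\gamma_{ij}$ have absolute value at most $\tau_j/\tau_i$. There are at least $Q^{-O(1)}\delta(\tau)^f$ of them. For all of them, $\mathcal K\tau\gamma=\mathcal K(\tau\gamma\tau^{-1})\tau$ lies in a single set $\mathcal K'\tau$ of volume at most $Q^{O(1)}$. Therefore
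\begin{equation}\label{eq:siegel}
\vol\big(\text{image of }\mathcal K\tau\text{ in }\G(\A_F)/\G(F)\big)\le Q^{O(1)}\delta(\tau)^{-f}.
\end{equation}

\smallskip
\emph{Step 3: the cusps.} Let $g\in\mathcal K\tau$. After multiplication by one positive integer at most $Q^{O(1)}$, the points counted by $\mathcal N(g)$ have coordinates $x_w\in\OO_F$ whose conjugates are at most $y_w=Q^C/w(\tau)$, for a suitable constant $C$. If $y_w<1$, then $x_w=0$. Otherwise there are $\ll y_w^f$ choices for $x_w$. So either $\mathcal N(g)=0$, or Lemma \ref{lem:cusp} applies and, with \eqref{eq:det}, gives
\[
\mathcal N(g)\ll\prod_{y_w\ge1}y_w^f\le Q^{O(1)}X\,\delta(\tau)^f\varrho(\tau)^{-f}.
\]
By \eqref{eq:siegel}, the $\tau$ with $\varrho(\tau)>Q^{A_0}$ contribute at most $Q^{O(1)-A_0/2}X$ to \eqref{eq:integral}. We fix $A_0$ so that this is at most $Y$.

\smallskip
\emph{Step 4: the main body.} Let $g\in\mathcal K\tau$ represent a point of $\mathcal S$, with $\varrho(\tau)\le Q^{A_0}$. By \eqref{eq:det}, every weight satisfies $w(\tau)\le Q^{O(1)}X^{-1/fd}$. The $x\in V(F)$ with $gx\in\Sigma_v$ at all finite $v$ form a union of cosets of $MV(\OO_F)$, for some positive integer $M\le Q^{O(1)}$. If $A$ is large enough, the lattice $g_\infty MV(\OO_F)$ has a basis of vectors of length at most $1$. The number of points of each coset in a fixed ball is then $\ll$ the inverse of its covolume. Summing over the cosets,
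\[
\mathcal N(g)\ll D_F^{-d/2}\,|\chi(g)|^{-2}\prod_{v\mid q}\vol(\Sigma_v)\ll D_F^{-d/2}\,Y .
\]
By \eqref{eq:volume}, these $g$ contribute $\ll D_F^\epsilon Y$.
\end{proof}

\begin{cor}\label{cor:uniform}
Assume \textup{(M)}, and let $2\le m\le5$. For all number fields $F$ of degree $f$, all $q\ge1$ and all $Y\ge1$, the number of $S_m$-extensions $L/F$ with $\Delta^{(q)}(L/F)\le Y$ is $\ll_f(qD_F)^\epsilon Y$.
\end{cor}

\begin{proof}
If $\Delta^{(q)}(L/F)=y$, then $L/\Q$ is unramified outside $Qy$. By (M), there are $\ll(Qy)^\epsilon$ such extensions. This settles the range $Y\le Q^A$, for any fixed $A$. It also settles the exceptional extensions, since for them $y$ is a square times a bounded integer. For $m\ge3$, the remaining extensions are counted by summing Theorem \ref{thm:uniform} over dyadic ranges.

Let $m=2$. Two quadratic characters with the same conductor away from $2q$ differ by a character unramified outside $2q\infty$, and by (M) there are $\ll Q^\epsilon$ of those. If $Y\ge Q^A$ with $A$ large, Landau's ideal theorem and the bound $\mathrm{Res}_{s=1}\zeta_F(s)\ll D_F^\epsilon$ show that there are $\ll D_F^\epsilon Y$ possible conductors.
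\end{proof}

\section{Fields with Prescribed Ramified Primes}\label{sec:mult}

In this section we deduce (M) from (V). The idea that Vojta's conjecture forces rational points to repel each other, and so bounds their number, is due to McKinnon \cite{McK}. We express it through tangent lattices, in the spirit of Peyre \cite{Peyre}.

For $P\in\Q^\mu$, let $\Ht(P)$ be the largest multiplicative height of a coordinate. For $\xi=\sum_I\xi_Ie_I\in\bigwedge^s\Q^\mu$ and a place $v$ of $\Q$, put
\[
\|\xi\|_{P,v}=\max_I\ |\xi_I|_v\prod_{i\in I}\max(1,|P_i|_v)^{-2}.
\]
These norms come from the standard metrics on the tangent bundle of $(\mathbb P^1)^\mu$.

\begin{lem}\label{lem:tangent}
Assume \textup{(V)}. Let $Z\subset\A^\mu$ be locally closed over $\Q$, and let $k\ge1$. There is a closed subset $Z'\subset Z$ of dimension less than $k$ with the following property. For every $P\in Z(\Q)\setminus Z'$, some subspace $U\subset T_PZ$ of dimension $s\ge k$ satisfies
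\[
\prod_v\|\xi\|_{P,v}\ll_Z\Ht(P),\qquad\text{where $\xi$ generates }\textstyle\bigwedge^sU .
\]
\end{lem}

\begin{proof}
By Noetherian induction, it is enough to take $Z$ reduced and irreducible of dimension $s\ge k$, and to prove the estimate for $U=T_PZ$ outside a proper closed subset. If $Z$ is not geometrically irreducible, it has no smooth rational point. Otherwise let $\pi:W\to(\mathbb P^1)^\mu$ resolve the singularities of its closure.

The map $\bigwedge^sT_W\to\pi^*\bigwedge^sT_{(\mathbb P^1)^\mu}$ has bounded norm at every place, and norm at most $1$ at almost all places. So on a dense open set
\[
\sum_v\log\|\xi\|_{P,v}\le h_{K_W}(P)+O(1).
\]
Now apply (V) to the big divisor $\pi^*\OO(1,\dots,1)$ with $\epsilon=1/\mu$.
\end{proof}

\begin{prop}\label{prop:count}
Assume \textup{(V)}. Let $\mathcal X\subset\A^1\times\A^M$ be a locally closed subscheme over $\Q$, with fibers $\mathcal X_t$. Let $t\in\Z$ and $\mathcal B=\prod_j[-B_j,B_j]$, where the $B_j$ are positive integers and $|t|,B_j\le B$. Let $S$ be a set of integer points $x$ of $\mathcal X_t$ in $\mathcal B$, such that each tangent space $T_x\mathcal X_t$ contains at most $\nu$ integer vectors in $\mathcal B$. Then
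\[
\#S\ll_{\mathcal X}\nu B^\epsilon .
\]
\end{prop}

\begin{proof}
We may assume that $B$ is large and that $\nu\le(3B)^M$. Fix $0<\eta<1$. By covering $B^\eta\mathcal B$ with translates of $\frac12\mathcal B$, we see that each tangent space has at most $\nu'=\nu(3B^\eta)^M$ integer vectors in $B^\eta\mathcal B$.

Choose a prime $\ell$ with $2\nu'<\ell\le4\nu'$. No nonzero vector $u$ among these is divisible by $\ell$, since the multiples of $u/\ell$ would give too many vectors. So for a random $\mathbf a\in\{0,\dots,\ell-1\}^M$, the congruence $\mathbf a\cdot u\equiv0\pmod\ell$ has probability $1/\ell$. Hence there are $\mathbf a$, a residue $0\le c<\ell$, and a set $S_0\subset S$ with $\#S_0\ge\#S/2\ell$, such that each $x\in S_0$ has the following properties:
\begin{itemize}
\item $\mathbf a\cdot x\equiv c\pmod\ell$;
\item no nonzero integer vector $u\in T_x\mathcal X_t\cap B^\eta\mathcal B$ satisfies $\mathbf a\cdot u\equiv0\pmod\ell$.
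\end{itemize}
It suffices to prove that $\#S_0\ll_{\mathcal X,\eta}1$.

Let $k$ be large in terms of $M$ and $\eta$. To $x_1,\dots,x_k\in S_0$ attach the point
\[
P=\big(t,B_1,\dots,B_M,\ell,\mathbf a,c\,;\ (x_i,w_i,y_i)_{i\le k}\big),\qquad w_i=\frac{\mathbf a\cdot x_i-c}{\ell},\quad y_{ij}=\frac{x_{ij}}{B_j}.
\]
We call the first $\mu_0=2M+3$ coordinates the parameters. Regarding all the coordinates as variables, $P$ lies on the scheme $Z$ defined by
\[
(t,x_i)\in\mathcal X,\qquad \ell w_i=\mathbf a\cdot x_i-c,\qquad B_jy_{ij}=x_{ij}.
\]
This scheme depends only on $\mathcal X$ and $k$. All coordinates of $P$ other than the $y_{ij}$ are integers, and $|y_{ij}|\le1$. Also $\Ht(P)\le B^C$, where $C$ depends only on $M$.

Suppose $P$ lies outside the set $Z'$ of Lemma \ref{lem:tangent}, and let $U$ be the subspace given there. The $y$-components of a tangent vector are determined by its other components. Let $\Gamma\subset U$ be the lattice on which those other components are integers, and let $\xi$ be the wedge product of a basis of $\Gamma$. The coordinates of $\xi$ that involve no $y$-index are coprime integers, so $\|\xi\|_{P,p}\ge1$ for every prime $p$. Moreover $\|\xi\|_{P,\infty}$ is comparable to the covolume of $\Gamma$ for the Euclidean norm in which the $i$-th component is scaled by $\max(1,|P_i|)^{-2}$.

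Let $\Gamma_0\subset\Gamma$ be the sublattice on which the parameter components vanish. A nonzero vector of $\Gamma_0$ has a nonzero $x_i$-component $u$ for some $i$. This $u$ is an integer vector of $T_{x_i}\mathcal X_t$ with $\mathbf a\cdot u\equiv0\pmod\ell$, so it lies outside $B^\eta\mathcal B$. Hence some $y$-component exceeds $B^\eta$ in absolute value. By Minkowski's theorem, $\Gamma_0$ has covolume $\gg B^{\eta(k-\mu_0)}$. The quotient $\Gamma/\Gamma_0$ has rank at most $\mu_0$, and its nonzero vectors have length at least $B^{-2C}$. Lemma \ref{lem:tangent} now gives
\[
B^{\eta(k-\mu_0)-2C\mu_0}\ll B^C ,
\]
which is false for our choice of $k$ and large $B$.

Thus all $(\#S_0)^k$ points $P$ lie on $Z'$. Their coordinates belong to a set $\mathcal A$ with $\#\mathcal A\ll\#S_0$. A fixed variety of dimension less than $k$ has $\ll(\#\mathcal A)^{k-1}$ points with all coordinates in $\mathcal A$. Therefore $\#S_0\ll1$.
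\end{proof}

We apply this to traces of monomials in several algebraic integers, the invariants used in \cite{EV,LOT}.

\begin{thm}\label{thm:VM}
Hypothesis \textup{(V)} implies Hypothesis \textup{(M)}.
\end{thm}

\begin{proof}
Put $e=6\,n!$. We may assume that $q$ is large, squarefree, and divisible by every prime factor of $e$. Let $K_0=\Q(s)$ with $s^e=q$. By Eisenstein's criterion, $\OO_{K_0}=\Z[s]$.

Let $L$ have degree $n$ and be unramified outside $q$. By Abhyankar's lemma, the $K_0$-algebra $E=L\otimes K_0$ is unramified outside $e$. Its relative discriminant therefore has bounded norm, and $D_E\asymp D_{K_0}^n$. Each $E$ arises from $O(1)$ fields $L$, so it is enough to count the algebras $E$. Put $f=ne$, let $r$ be large in terms of $f$, and set
\[
R=q^{2f},\qquad \nu=\big(R^f/D_{K_0}^{n/2}\big)^r .
\]
We will construct $\gg\nu$ points from each $E$, each with $\ll\nu$ small tangent vectors.

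\smallskip
\emph{Step 1: the variety.} Let $O$ be the set of pairs of tensors
\[
\Big(\sum_{j=1}^na_j^{\otimes2},\ \sum_{j=1}^na_j^{\otimes3}\Big),\qquad a_1,\dots,a_n\in\A^r\text{ linearly independent}.
\]
It is a single $GL_r$-orbit, so it is smooth and locally closed, and its tangent vectors are obtained by varying the $a_j$. For $t\ne0$, let $\mathcal X_t$ be the Weil restriction of $O$ from $\Q[s]/(s^e-t)$, in the coordinates given by the basis $1,s,\dots,s^{e-1}$. These are the fibers of a locally closed scheme $\mathcal X\subset\A^1\times\A^M$ that depends only on $n$.

A tuple $\alpha\in\OO_E^r$ spanning $E$ gives the integer point
\[
x(\alpha)=\big(\Tr_{E/K_0}\alpha^{\otimes2},\ \Tr_{E/K_0}\alpha^{\otimes3}\big)\in\mathcal X_q ,
\]
for which the $a_j$ are the conjugates of $\alpha$ over $K_0$. The first tensor is a bilinear form on $K_0^r$, and $E$ is the quotient by its radical. The second tensor then determines the multiplication. So $x(\alpha)$ determines $E$, and it determines $\alpha$ up to $\Aut(E/K_0)$.

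The tangent vectors at $x(\alpha)$ are the derivatives of $x$ in the directions $\beta\in E^r$. We can recover $\beta$ from the cubic part $\Theta$ of this derivative. Indeed, let $b_j$ be the conjugates of $\beta$, and let $\lambda_j$ be linear forms with $\lambda_j(a_i)=\delta_{ij}$. Then
\begin{equation}\label{eq:recover}
b_j=\Theta(\lambda_j,\lambda_j,\cdot)-\tfrac23\,\Theta(\lambda_j,\lambda_j,\lambda_j)\,a_j .
\end{equation}

\smallskip
\emph{Step 2: many points.} Fix a small $\kappa>0$, and call $\alpha$ \emph{good} if it satisfies the following conditions.
\begin{enumerate}
\item All conjugates of all $\alpha_l$ have absolute value at most $R$.
\item The $\alpha_l$ span $\OO_E$ over $\Z$.
\item Above each embedding of $K_0$, the matrix of conjugates of $\alpha_1,\dots,\alpha_n$ has determinant at least $\kappa R^n$ in absolute value.
\end{enumerate}

Take a reduced $\Z$-basis $\omega_1,\dots,\omega_f$ of $\OO_E$. If $|\omega_i|$ denotes the size of the largest conjugate, then $|\omega_i|\ge1$ and $\prod|\omega_i|\asymp D_E^{1/2}$. Put $\alpha_l=\sum_iz_{il}\omega_i$, with random integers $|z_{il}|\le R/(f|\omega_i|)$. Each range exceeds $R^{1/2}$, there are $\asymp\nu$ choices in all, and (1) always holds.

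If (2) fails, the rows of $(z_{il})$ are dependent modulo some prime $p\le f!R^f$. This has probability at most
\[
f\sum_{p\le f!R^f}\big(p^{-1}+R^{-1/2}\big)^{r-f},
\]
which is less than $1/4$ for $r$ and $q$ large. The points $\alpha/R$ form a grid of mesh $o(1)$ in a bounded parallelepiped of volume $\gg1$. Hence (3) also fails with probability less than $1/4$, if $\kappa$ is small enough. So there are $\gg\nu$ good tuples.

\smallskip
\emph{Step 3: few tangent vectors.} Let $\mathcal B$ be the box in which the coefficient of $s^i$, in each entry of each tensor, is at most $\lceil nR^3q^{-i/e}\rceil$ in absolute value. It contains $x(\alpha)$ for every good $\alpha$. Conversely, all conjugates of the entries of a vector in $\mathcal B$ are $\ll R^3$.

Let $\beta$ correspond to an integer tangent vector in $\mathcal B$ at such a point. By (3), at the archimedean places we may choose $\lambda_j\ll R^{-1}$. Then \eqref{eq:recover} shows that the conjugates of $\beta$ are $\ll R$. By (2), the maximal minors of the matrix $(a_j)$ generate an ideal whose square is $\mathcal D_{E/K_0}$. So we may choose the $\lambda_j$ integral at any prime not dividing $e$, and with bounded denominators at any prime dividing $e$. Then \eqref{eq:recover} shows that $\beta$ has bounded denominator. There are $\ll\nu$ such $\beta$.

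By Proposition \ref{prop:count}, the total number of points obtained from all the algebras is $\ll\nu R^\epsilon$. So there are $\ll R^\epsilon$ algebras $E$, and $R$ is a fixed power of $q$.
\end{proof}

\section{Proof of Main Counting Theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:VM}, we may assume (M). Let $G_K$ be the absolute Galois group of $K$, and put $a=a(G)$. For a continuous homomorphism $\phi:G_K\to G\le S_n$, let $D(\phi)$ be the norm of the relative discriminant of the associated algebra of degree $n$. Every $G$-extension comes from the same number of surjections $\phi$. Every surjection has the same number of conjugates under $T$. So it suffices to count the $T$-conjugacy classes of surjections with $D(\phi)^a\le Y$, where $Y=X^a$. Write
\[
\mathcal L(Y)=Y(1+\log Y)^{b-1}.
\]

\smallskip
\emph{Step 1: sorting the extensions.} Fix a surjection $\psi:G_K\to H$. The $G_K$-set $\Omega_i$ corresponds to a field $F_i/K$. A lift $\phi$ of $\psi$ is the same as an action of $G_K$ on each set $\Omega_i\times\{1,\dots,m_i\}$ that covers the action on $\Omega_i$. So the $T$-conjugacy classes of lifts correspond to tuples $(L_1,\dots,L_b)$, where $L_i$ is an isomorphism class of \'etale $F_i$-algebras of degree $m_i$. Call the tuple \emph{full} if each $L_i$ is an $S_{m_i}$-extension of $F_i$. Surjective lifts give full tuples.

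Call a rational prime $p$ \emph{bad} for $\phi$ if it divides $|G|D_K$, or if at some prime of $K$ above $p$ the image of inertia is neither trivial nor generated by a basic transposition. Let $q(\phi)$ be the product of the bad primes. Note that $\psi$ is unramified outside $q(\phi)$. For any $q$, put
\[
\Delta^{(q)}(\phi)=\prod_{i=1}^b\Delta^{(q)}(L_i/F_i).
\]

At a tame prime whose inertia is generated by $g$, the discriminant exponent in any permutation representation is the index of $g$. A basic transposition has index $1/a$ in $S_n$, and index $1$ on the union of the sets $\Omega_i\times\{1,\dots,m_i\}$. Every other nontrivial element of $G$ has index at least $1/a+1$ in $S_n$. Therefore, with $q=q(\phi)$,
\begin{equation}\label{eq:factor}
D(\phi)^a=d_q\,\Delta^{(q)}(\phi),\qquad d_q\gg q^{1+a},
\end{equation}
where $d_q$ depends only on $\psi$ and on the completions of the $L_i$ above $q$. We call the collection consisting of $q$, $\psi$ and these completions the \emph{datum} of $\phi$. For each $q$ there are finitely many data.

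\smallskip
\emph{Step 2: a summable upper bound.} Let $q$ be divisible by the primes dividing $|G|D_K$, and let $\psi$ be unramified outside $q$. Then $D_{F_i}\ll q^{O(1)}$. Corollary \ref{cor:uniform} and partial summation give
\begin{equation}\label{eq:tuples}
\#\{\text{full tuples over $\psi$ with }\Delta^{(q)}(\phi)\le Y\}\ll q^\epsilon\mathcal L(Y),
\end{equation}
uniformly in $q$, $\psi$ and $Y\geq1$. By (M), there are $\ll q^\epsilon$ choices of $\psi$. Together with \eqref{eq:factor}, this shows that the number of full tuples with $q(\phi)=q$ and $D(\phi)^a\le Y$ is
\begin{equation}\label{eq:dominate}
\ll q^{-1-a+\epsilon}\mathcal L(Y).
\end{equation}
The sum of these bounds over $q$ is $O(\mathcal L(Y))$.

We need one more consequence of \eqref{eq:tuples}. Fix $q$ and $\psi$ as above, and let $u$ be the product of the bad primes of $\phi$ that do not divide $q$. Above each prime $p\mid u$, some inertia group is generated by a nontrivial element of $T$ that is not a basic transposition. So $p^2$ divides $\Delta^{(q)}(\phi)$, and $\Delta^{(q)}(\phi)\ge u^2\Delta^{(qu)}(\phi)$. Hence
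\begin{equation}\label{eq:tail}
\#\{\text{full tuples over $\psi$ with }\Delta^{(q)}(\phi)\le Y,\ u>z\}\ll_q\sum_{u>z}u^{-2+\epsilon}\mathcal L(Y)\ll z^{-1/2}\mathcal L(Y).
\end{equation}

\smallskip
\emph{Step 3: a fixed datum.} Fix a datum $\sigma$, with its $q$ and $\psi$. Consider the full tuples that have the prescribed completions above $q$ and have no bad prime $p\le z$ with $p\nmid q$. They form a finite disjoint union of sets, each defined by prescribing finitely many completions of each $L_i$ separately. By (P4) and partial summation, the number of them with $\Delta^{(q)}(\phi)\le Y$ is $(c_{\sigma,z}+o(1))\mathcal L(Y)$.

The constants $c_{\sigma,z}$ decrease to a limit $c_\sigma\ge0$ as $z\to\infty$. By \eqref{eq:tail}, the number of full tuples with datum $\sigma$ and $\Delta^{(q)}(\phi)\le Y$ is $(c_\sigma+o(1))\mathcal L(Y)$.

Almost all of these come from surjections. Indeed, suppose each $L_i/F_i$ ramifies at some prime outside $q$. Then for each $i$, the image of $\phi$ contains a basic transposition in some coordinate $\omega\in\Omega_i$. The stabilizer of $\omega$ in the image induces all of $S_{m_i}$ on that coordinate, because the tuple is full. So the image contains that whole factor. By transitivity it contains $T$, and hence it equals $G$. By Hermite's theorem, only finitely many $L_i$ are unramified outside $q$, so the other tuples number $o(\mathcal L(Y))$.

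\smallskip
\emph{Step 4: summation.} By \eqref{eq:factor}, \eqref{eq:dominate} and dominated convergence, the number of classes of surjections with $D(\phi)^a\le Y$ is
\[
\Big(\sum_\sigma\frac{c_\sigma}{d_q}+o(1)\Big)\mathcal L(Y),
\]
and the series converges.

It remains to see that some $c_\sigma$ is positive. By hypothesis there is a surjection $\psi$. Let $q$ be the product of the primes that divide $|G|D_K$ or lie below a ramified prime of $\psi$. By (P4), there are $\gg\mathcal L(Y)$ full tuples over $\psi$ with $\Delta^{(q)}(\phi)\le Y$. By \eqref{eq:tail}, this remains true if we require $u\le z$ for a large fixed $z$. These tuples have only finitely many data, so one of those data has $c_\sigma>0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:families}]
In each case we identify the elements of minimal index. We use the fact that the index of a permutation is at least half the number of points it moves.

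(1) The elements of index $1$ are the transpositions, and these are the basic transpositions.

(2) A basic transposition has index $m^{k-1}$. Any other nontrivial element of $S_m^k$ moves more than $2m^{k-1}$ points. An element whose image $h\in H$ is nontrivial fixes at most $m^{k-\ind(h)}$ points. So it too moves more than $2m^{k-1}$ points, unless $m=3$ and $\ind(h)=1$.

(3) Take $\Omega_1$ to be a single point. The element $(g,1)$ has index $k\ind(g)$. If $h\ne1$, then $(g,h)$ has index at least $m\ind(h)>k$. A regular group has $\ind(H)\ge k/2$.

(4) Take $b=2$ and trivial $H$. The basic transpositions have index $m$, and the other elements with exactly one nontrivial coordinate have index at least $2m$. An element with two nontrivial coordinates moves at least $4m-4>2m$ points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:linnik}]
Suppose $G$ contains no transposition. Then $\Nm\mathcal D_{L/K}$ is a squarefull number times a bounded integer, so it takes $O(X^{1/2})$ values. By (M), $N_{K,n}(X;G)\ll X^{1/2+\epsilon}$.

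Suppose $G$ contains a transposition. Its transpositions generate $S_m^{n/m}$ for some divisor $m\ge2$ of $n$, and $G=S_m\wr H$ for a transitive group $H$ of degree $n/m$. The condition on composition factors forces $m\le5$. So $G$ either does not occur over $K$ or is covered by Corollary \ref{cor:families}(1). If $n$ has a divisor $2\le m\le5$, then $S_m\wr C_{n/m}$ gives a positive contribution.
\end{proof}

\section{A Prototypical Example: $S_5\wr C_2$ in $S_{10}$ and $S_{25}$}\label{sec:example}

The group $G=S_5\wr C_2$ has order $28800$. It acts imprimitively on $10$ points, and primitively on the $25$ cells of a $5\times5$ grid. For a number field $F$ with $r_1$ real and $r_2$ complex places, the density of quintic $S_5$-extensions found in \cite{BSW} is
\[
c_5(F)=\frac12\,\mathop{\mathrm{Res}}_{s=1}\zeta_F(s)\Big(\frac{13}{60}\Big)^{r_1}\Big(\frac1{120}\Big)^{r_2}\prod_{\mathfrak p}\big(1+\Nm\mathfrak p^{-2}-\Nm\mathfrak p^{-4}-\Nm\mathfrak p^{-5}\big).
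\]

\begin{cor}
Assume \textup{(V)} or \textup{(M)}. Then, for some $c>0$,
\[
N_{\Q,10}(X;G)\sim\Big(\frac12\sum_{[F:\Q]=2}\frac{c_5(F)}{D_F^5}\Big)X,\qquad N_{\Q,25}(X;G)\sim cX^{1/5}.
\]
\end{cor}

Schmidt's bounds in these two degrees are $X^3$ and $X^{27/4}$.

\begin{proof}
The second formula is Corollary \ref{cor:families}(2). For the first, a $G$-field $L$ of degree $10$ has a unique quadratic subfield $F$, and $D_L=D_F^5\Nm\mathcal D_{L/F}$. Since $L$ has no nontrivial automorphism, it accounts for two $F$-isomorphism classes. By Step 3 of Section \ref{sec:proof} and \eqref{eq:tail}, almost all $S_5$-extensions of a given $F$ have group $G$ over $\Q$. By \eqref{eq:dominate}, we may sum over $F$.
\end{proof}

In degree $25$, a basic transposition exchanges two rows or two columns and has index $5$, while reflection in the diagonal has index $10$. An odd prime $p$ that ramifies in $F$ therefore carries a weight as large as $p^{-2}$, compared with $p^{-5}$ in degree $10$. A loss of a factor $D_F$ in the count of quintic extensions would be harmless in degree $10$, but in degree $25$ the resulting majorant would diverge.

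\section{Closing Remarks}

Our results fall short of the conjectures of Linnik and Malle in three ways.
\begin{enumerate}
\item Theorem \ref{thm:main} and its corollaries depend on (V) or (M). Lemma \ref{lem:cusp} and Theorem \ref{thm:uniform} do not. The hypothesis is needed for extensions whose relative discriminant is at most a fixed power of $qD_F$, for the exceptional extensions, and to count the $H$-extensions.
\item We do not treat $S_m$ for $m\ge6$. The argument of Section \ref{sec:proof} applies to any $m$ for which (P4) and Corollary \ref{cor:uniform} hold. So under (V), Linnik's conjecture in every degree would follow from those two statements for all symmetric groups.
\item We give no error term, and since (V) is not an effective statement, the constants in Section \ref{sec:mult} are not effective.
\end{enumerate}

The discriminant enters Section \ref{sec:proof} only through \eqref{eq:factor}. The same proof therefore applies when extensions are ordered by the Artin conductor of a faithful rational representation of $G$, provided the basic transpositions are exactly the nontrivial elements whose fixed space has least codimension.

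\appendix
\section{Tabulation of Results}

The table lists some groups of small symmetric type. Under (V), over every number field, $N_{K,n}(X;G)$ is asymptotic to a positive constant times the entry marked ``Result''. Each entry agrees with Malle's prediction.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$n$ & Group & Action & Primitive? & Result & Schmidt\\ \hline
8 & $S_4\wr C_2$ & blocks & no & $X$ & $X^{5/2}$\\ \hline
10 & $S_5\wr C_2$ & blocks & no & $X$ & $X^{3}$\\ \hline
10 & $S_5$ & unordered pairs & yes & $X^{1/3}$ & $X^{3}$\\ \hline
12 & $S_4\times S_3$ & product & no & $X^{1/3}$ & $X^{7/2}$\\ \hline
15 & $S_5\times S_3$ & product & no & $X^{1/3}$ & $X^{17/4}$\\ \hline
16 & $S_4\times S_4$ & product & no & $X^{1/4}\log X$ & $X^{9/2}$\\ \hline
16 & $S_4\wr C_2$ & product & yes & $X^{1/4}$ & $X^{9/2}$\\ \hline
20 & $S_5\times S_4$ & product & no & $X^{1/4}$ & $X^{11/2}$\\ \hline
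25 & $S_5\wr S_5$ & blocks & no & $X$ & $X^{27/4}$\\ \hline
25 & $S_5\times S_5$ & product & no & $X^{1/5}\log X$ & $X^{27/4}$\\ \hline
25 & $S_5\wr C_2$ & product & yes & $X^{1/5}$ & $X^{27/4}$\\ \hline
27 & $S_3\wr C_3$ & product & yes & $X^{1/9}$ & $X^{29/4}$\\ \hline
\end{tabular}
\end{center}

\begin{thebibliography}{99}

\bibitem{ALOWW} B.~Alberts, R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood, \emph{Inductive methods for counting number fields}, arXiv:2501.18574.

\bibitem{HCL} M.~Bhargava, \emph{Higher composition laws III and IV}, Ann. of Math. \textbf{159} (2004) 1329--1360 and \textbf{167} (2008) 53--94.

\bibitem{Bh4} M.~Bhargava, \emph{The density of discriminants of quartic rings and fields}, Ann. of Math. \textbf{162} (2005) 1031--1063.

\bibitem{Bh5} M.~Bhargava, \emph{The density of discriminants of quintic rings and fields}, Ann. of Math. \textbf{172} (2010) 1559--1591.

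\bibitem{BSW} M.~Bhargava, A.~Shankar, and X.~Wang, \emph{Geometry-of-numbers methods over global fields I: Prehomogeneous vector spaces}, arXiv:1512.03035.

\bibitem{CDO} H.~Cohen, F.~Diaz y Diaz, and M.~Olivier, \emph{Enumerating quartic dihedral extensions of $\Q$}, Compositio Math. \textbf{133} (2002) 65--93.

\bibitem{Couv} J.-M. Couveignes, \emph{Enumerating number fields}, Ann. of Math. \textbf{192} (2020) 487--497.

\bibitem{DW} B.~Datskovsky and D.~J. Wright, \emph{Density of discriminants of cubic extensions}, J. reine angew. Math. \textbf{386} (1988) 116--138.

\bibitem{DH} H.~Davenport and H.~Heilbronn, \emph{On the density of discriminants of cubic fields. II}, Proc. Roy. Soc. London Ser. A \textbf{322} (1971) 405--420.

\bibitem{Dummit} E.~P. Dummit, \emph{Counting $G$-extensions by discriminant}, arXiv:1704.03124.

\bibitem{EVff} J.~S. Ellenberg and A.~Venkatesh, \emph{Counting extensions of function fields with bounded discriminant and specified Galois group}, in Geometric Methods in Algebra and Number Theory, Birkh\"auser (2005) 151--168.

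\bibitem{EV} J.~S. Ellenberg and A.~Venkatesh, \emph{The number of extensions of a number field with fixed degree and bounded discriminant}, Ann. of Math. \textbf{163} (2006) 723--741.

\bibitem{Kl1} J.~Kl\"uners, \emph{A counter example to Malle's conjecture on the asymptotics of discriminants}, C. R. Math. \textbf{340} (2005) 411--414.

\bibitem{Kl2} J.~Kl\"uners, \emph{The distribution of number fields with wreath products as Galois groups}, Int. J. Number Theory \textbf{8} (2012) 845--858.

\bibitem{LO} R.~J. Lemke Oliver, \emph{Uniform exponent bounds on the number of primitive extensions of number fields}, arXiv:2311.06947.

\bibitem{LOT} R.~J. Lemke Oliver and F.~Thorne, \emph{Upper bounds on number fields of given degree and bounded discriminant}, Duke Math. J. \textbf{171} (2022) 3077--3087.

\bibitem{LOWW} R.~J. Lemke Oliver, J.~Wang, and M.~M. Wood, \emph{The average size of $3$-torsion in class groups of $2$-extensions}, arXiv:2110.07712.

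\bibitem{Malle1} G.~Malle, \emph{On the distribution of Galois groups}, J. Number Theory \textbf{92} (2002) 315--329.

\bibitem{Malle2} G.~Malle, \emph{On the distribution of Galois groups, II}, Experiment. Math. \textbf{13} (2004) 129--135.

\bibitem{MTTW} R.~Masri, F.~Thorne, W.-L. Tsai, and J.~Wang, \emph{Malle's conjecture for $G\times A$, with $G=S_3,S_4,S_5$}, arXiv:2004.04651.

\bibitem{McK} D.~McKinnon, \emph{Vojta's conjecture implies the Batyrev--Manin conjecture for K3 surfaces}, Bull. London Math. Soc. \textbf{43} (2011) 1111--1118.

\bibitem{OpenAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, OpenAI Math Release preprint, December 11, 2026 (as cited in arXiv:2612.33126).

\bibitem{Peyre} E.~Peyre, \emph{Libert\'e et accumulation}, Doc. Math. \textbf{22} (2017) 1615--1659.

\bibitem{PTBW} L.~B. Pierce, C.~L. Turnage-Butterbaugh, and M.~M. Wood, \emph{On a conjecture for $\ell$-torsion in class groups of number fields: from the perspective of moments}, Math. Res. Lett. \textbf{28} (2021) 575--621.

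\bibitem{Schmidt} W.~M. Schmidt, \emph{Number fields of given degree and bounded discriminant}, Ast\'erisque \textbf{228} (1995) 189--195.

\bibitem{Vojta} P.~Vojta, Diophantine Approximations and Value Distribution Theory, Lecture Notes in Math. 1239, Springer (1987).

\bibitem{Wang} J.~Wang, \emph{Malle's conjecture for $S_n\times A$ for $n=3,4,5$}, Compos. Math. \textbf{157} (2021) 83--121.

\bibitem{Weil} A.~Weil, Adeles and Algebraic Groups, Birkh\"auser (1982).

\bibitem{Wright} D.~J. Wright, \emph{Distribution of discriminants of abelian extensions}, Proc. London Math. Soc. \textbf{58} (1989) 17--50.

\bibitem{WY} D.~J. Wright and A.~Yukie, \emph{Prehomogeneous vector spaces and field extensions}, Invent. Math. \textbf{110} (1992) 283--314.

\end{thebibliography}

\end{document}
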